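\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}

\def\leqt{\leq_T}
\def\geqt{\geq_T}
\def\teq{\equiv_T}
\def\om{\omega}
\def\la{\langle}
\def\ra{\rangle}
\def\upto{\mathop{\upharpoonright}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\U{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fr}{{}^{\smallfrown}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sin}{\Sigma^{\mathrm{in}}}

\title{The Ash--Knight question for degree spectra on a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Turing degrees that a relation takes in the copies of a countable structure, relative to the oracles on a cone.
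We prove that a relation which is not intrinsically $\Delta^0_\alpha$ takes every $\alpha$-CEA degree.
This answers a question of Ash and Knight for all countable $\alpha$, in the form in which Harrison-Trainor answered it for $\alpha=2$.

It follows that the spectrum of a definable relation has a greatest element, which is an iterate of the jump.
We also show that spectra on a cone are not well-quasi-ordered and need not be closed under joins.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Ash and Knight \cite{AK95,AK97} asked whether, under suitable effectiveness conditions, a relation that is not intrinsically $\Delta^0_\alpha$ must take every $\alpha$-CEA degree in the computable copies of its structure.
Harrison-Trainor \cite{HT18} showed that this is so on a cone for $\alpha=2$.
We show it for every countable ordinal $\alpha$.

Priority arguments can produce relations with very irregular degree spectra.
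Such examples diagonalize against the computable copies of a structure, and they lose their properties relative to a strong enough oracle.
Results about the relations met in practice, such as linear dependence in a vector space or adjacency in a linear ordering, hold relative to every oracle.
To see which spectra these natural relations can have, one looks at what happens relative to all sufficiently strong oracles.
This also removes the need to list effectiveness conditions, since a strong oracle knows any fixed countable amount of information about the structure.

Our structures have domain $\om$ and a countable relational language, and we identify them with their atomic diagrams.
A statement about an oracle $X\in2^\om$ holds {\em on a cone} if there is a $C$ such that it holds for all $X\geqt C$.

\begin{definition}[\cite{HT18}]
Let $R$ be a relation on a structure $\A$, not necessarily invariant under automorphisms.
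Its {\em degree spectrum relative to $X$} is
\[
\Sp^X(\A,R)=\{\deg(S\oplus X): (\B,S)\cong(\A,R)\mbox{ and }\B\leqt X\}.
\]
We call $R$ {\em intrinsically $\Delta^0_\alpha$ on a cone} if, for all $X$ on a cone, every $S$ as above is $\Delta^0_\alpha(X)$.
\end{definition}

By a theorem of Harizanov \cite{Har91}, a relation that is not intrinsically $\Delta^0_1$ on a cone takes all the c.e.\ degrees on a cone.
The obvious generalization, with $\Delta^0_\alpha$ and $\Sigma^0_\alpha$ in place of $\Delta^0_1$ and c.e., is false.
Ash and Knight \cite{AK95,AK97} gave counterexamples in which the relation only takes $\alpha$-CEA degrees.
They also proved that every $\Sigma^0_\alpha$ degree can be matched after joining both sides with a complete $\Delta^0_\alpha$ set.
Their question is whether the $\alpha$-CEA degrees can always be matched exactly.

Let us recall what these degrees are.
Given a countable ordinal $\alpha$, we fix an injection of $\alpha+1$ into $\om$ and identify each $\beta\leq\alpha$ with its code.
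An oracle is {\em adequate} if it computes the set of codes, their ordering, the set of limit ordinals, and the predecessor function.

\begin{definition}[Jockusch and Shore \cite{JS84}]\label{def:tower}
For $e\in\om$ and $X\in 2^\om$, define by recursion
\begin{align*}
J_e^\beta(X)&=X\oplus\{\la\gamma,k\ra:\gamma<\beta,\ k\in T_\gamma\} &&(\beta\leq\alpha),\\
T_\beta&=\{k:\la\beta,k\ra\in W_e^{J_e^\beta(X)}\}&&(\beta<\alpha).
\end{align*}
We call $J^\alpha_e(X)$ the {\em tower over $X$ with index $e$}, and the sets $T_\beta$ its {\em columns}.
A degree is {\em $\alpha$-CEA over $X$} if it contains $J^\alpha_e(X)$ for some $e$.
\end{definition}

Thus each column is c.e.\ in the part of the tower below it, uniformly.
When each column is the Turing jump of the part below it, we write $X^{(\beta)}$ for $J_e^\beta(X)$.
Two codings of $\alpha$ give the same $\alpha$-CEA degrees on a cone, so the choice of coding does not affect our statements.

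Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $1\leq\alpha<\om_1$, and suppose that $R$ is not intrinsically $\Delta^0_\alpha$ on a cone.
Then, for all $X$ on a cone, $\Sp^X(\A,R)$ contains every degree that is $\alpha$-CEA over $X$.
If $\alpha$ is infinite, it even contains every degree that is $(\alpha+1)$-CEA over $X$.
\end{theorem}

The case $\alpha=2$ is proved in \cite{HT18} by a long direct construction.
To our knowledge, all the cases $\alpha\geq 3$ were open.

The theorem lets us locate each spectrum by a single ordinal.
We write $\Sin_\xi$ for the levels of the infinitary logic $\mathcal L_{\om_1\om}$.
The {\em rank} of $R$ is the least $\alpha$ such that $R$ and its complement are both definable in $\A$ by $\Sin_{1+\alpha}$ formulas with finitely many parameters.

\begin{theorem}\label{thm:rank}
If $R$ has rank $\alpha$, then, for all $X$ on a cone,
\[
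\{\mathbf d:\mathbf d\mbox{ is $\alpha$-CEA over }X\}\ \subseteq\ \Sp^X(\A,R)\ \subseteq\ \{\mathbf d:\mathbf d\leq \deg(X^{(\alpha)})\}.
\]
In particular, $\deg(X^{(\alpha)})$ is the greatest element of $\Sp^X(\A,R)$.
\end{theorem}

The relations without a rank were already understood.
By Kueker's theorem \cite{Kue68}, such a relation has a perfect set of automorphic images, and so its spectrum on a cone consists of all the degrees above $X$.

Kihara and Montalb\'an \cite{KM18} showed that the natural many-one degrees are ordered like the Wadge degrees.
One might hope for a similar description of the spectra between the two bounds of Theorem \ref{thm:rank}.
Harrison-Trainor \cite{HT18} found two incomparable spectra, but that still leaves room for a well-quasi-ordering.
Our last two results show that the spectra are badly behaved already at rank 1.

\begin{theorem}\label{thm:antichain}
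There are relations $(\A_I,R_I)$ of rank 1, one for each nonempty $I\subseteq\om$, such that
\[
I\subseteq I'\iff \Sp^X(\A_I,R_I)\subseteq\Sp^X(\A_{I'},R_{I'})\mbox{ on a cone}.
\]
Hence the spectra on a cone have infinite descending chains and antichains of size continuum.
\end{theorem}

\begin{theorem}\label{thm:join}
There is a relation $(\A,R)$ of rank 1 such that, for every $X$, $\Sp^X(\A,R)$ is not closed under joins.
\end{theorem}

For Theorem \ref{thm:main} we use the method of \cite{KM18}, which is to turn a comparison on a cone into a Wadge-like game.
In one of their games, which comes from Steel \cite{Ste82}, Player II begins by naming a Turing reduction, and the Recursion Theorem is used to make that reduction correct against a given strategy for Player I.
In our game, Player I plays a tower, and Player II answers with a copy of the structure and names a Turing {\em equivalence}.
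We never construct a strategy for Player II; we only refute each strategy for Player I.

The closest earlier argument is due to Lutz \cite{Lut23}.
He combined a game of this kind with the Posner--Robinson theorem and the Recursion Theorem to prove weak forms of the Solecki dichotomy.
That argument yields a reduction in one direction.
To get both directions we add the pseudojump inversion of Jockusch and Shore \cite{JS84}.
Join theorems and inversion were already used together in \cite{JS84} and by Shore and Slaman \cite{SS99}.

\subsection{The extension to Borel sets of pairs}

The copies of $(\A,R)$ form a Borel set, by Scott's theorem \cite{Sco65}, and this is all that the game uses.
We therefore prove a dichotomy for arbitrary Borel sets.
It also shows that the copies in Theorem \ref{thm:main} can be produced by a single procedure.

\begin{theorem}\label{thm:dichotomy}
Let $\PP\subseteq2^\om\times2^\om$ be Borel, and let $1\leq\alpha<\om_1$.
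Exactly one of the following holds.
\begin{enumerate}
\item\label{alt:low} There is an adequate $C$ such that, for each $(B,S)\in\PP$, there is a $\beta<\alpha$ with $S\leqt (B\oplus C)^{(\beta)}$.
\item\label{alt:high} There is an adequate $C$ such that, for all $e\in\om$ and $X\in2^\om$, there is a pair $(B,S)\in\PP$ with
\[
B\leqt X\oplus C\quad\mbox{and}\quad S\oplus X\oplus C\teq J^\alpha_e(X)\oplus C.
\]
Moreover, the indices of these reductions are computable from $e$ and independent of $X$.
\end{enumerate}
\end{theorem}

\subsection{Background facts on jumps and definability}

The first fact is standard; see \cite[Chapters 5 and 7]{AK00}.

\begin{fact}\label{fact:jumps}
For adequate $X$ and $\beta\leq\alpha$, the set $X^{(\beta)}$ has the degree of the usual $\beta$-th jump of $X$, and the sets it computes are the $\Delta^0_{1+\beta}(X)$ sets.
If $R$ has rank at most $\beta$, then $R$ is intrinsically $\Delta^0_{1+\beta}$ on a cone.
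\end{fact}

The second is the relativized join theorem of Shore and Slaman \cite{SS99}; see also \cite{Kih15} for its transfinite form.
The case $\alpha=1$ is due to Posner and Robinson \cite{PR81}.

\begin{fact}\label{fact:join}
Let $\alpha\geq1$ and let $X$ be adequate.
If $S\not\leqt X^{(\beta)}$ for all $\beta<\alpha$, then there is a $G\geqt X$ with $G^{(\alpha)}\leqt G\oplus S$.
\end{fact}

The third is Vaught's theorem on the definability of category quantifiers \cite{Vau74}.
For a permutation $g$ of $\om$, let $g^{-1}\A$ and $g^{-1}R$ be the pull-backs of $\A$ and $R$ along $g$.
We write $g\supset\bar q$ if the tuple $\bar q$ is an initial segment of $g$.

\begin{fact}\label{fact:vaught}
Let $\U\subseteq 2^\om$ be $\mathbf\Sigma^0_\xi$, where $1\leq\xi<\om_1$, and let $m\in\om$.
There is a $\Sin_\xi$ formula that holds of an $m$-tuple $\bar q$ of distinct elements of $\A$ if and only if $g^{-1}\A\in\U$ for a non-meager set of permutations $g\supset\bar q$.
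\end{fact}

\subsection{The set-theoretic assumptions}

Everything is proved in ZFC.
The only determinacy we use is Martin's theorem for Borel games \cite{Mar75}.
The base of the cone in Theorem \ref{thm:main} is a winning strategy in such a game.
Thus we answer the question of Ash and Knight in its on-a-cone form, and our proof does not provide an explicit list of effectiveness conditions under which the base can be taken to be computable.

\section{The Plan}\label{sec:plan}

We first derive Theorems \ref{thm:main} and \ref{thm:rank} from Theorem \ref{thm:dichotomy}.
In alternative (\ref{alt:low}), the ordinal $\beta$ may depend on the pair $(B,S)$.
The next lemma says that, for the copies of a structure, one $\beta$ suffices.
Its proof is the generic-copy argument of Ash, Knight, Manasse, and Slaman \cite{AKMS89} and Chisholm \cite{Chi90}.

\begin{lemma}\label{lem:definable}
If the set of copies of $(\A,R)$ satisfies alternative (\ref{alt:low}) of Theorem \ref{thm:dichotomy}, then $R$ has rank less than $\alpha$.
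\end{lemma}

\begin{proof}
For $\beta<\alpha$ and $e\in\om$, consider the set of permutations $g$ such that
\[
g^{-1}R=\Phi_e^{(g^{-1}\A\oplus C)^{(\beta)}}.
\]
These countably many Borel sets cover the Polish space of permutations of $\om$.
So there are $\beta$, $e$, and a tuple $\bar p$ of distinct elements such that the equation holds for comeager many $g\supset\bar p$.
For each tuple $\bar k$ and each $i<2$, the set
\[
\U_{\bar k,i}=\{B:\Phi_e^{(B\oplus C)^{(\beta)}}(\bar k)=i\}
\]
is $\mathbf\Sigma^0_{1+\beta}$.

Let $\bar q\supseteq\bar p$ be a tuple of distinct elements whose entries at the positions $\bar k$ form the tuple $\bar a$.
If $\bar a\in R$, then $g^{-1}\A\in\U_{\bar k,1}$ for comeager many $g\supset\bar q$.
If $\bar a\notin R$, this holds only for meager many.
Hence $\bar a\in R$ if and only if there are such $\bar q$ and $\bar k$ for which $\bar q$ satisfies the formula given by Fact \ref{fact:vaught} for $\U_{\bar k,1}$.
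This is a $\Sin_{1+\beta}$ definition of $R$ with parameters $\bar p$.
The sets $\U_{\bar k,0}$ give one for the complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\alpha=1+\beta$, and apply Theorem \ref{thm:dichotomy} to the set of copies of $(\A,R)$ and the ordinal $\beta+1$.
Under alternative (\ref{alt:low}), we would have $S\leqt X^{(\beta)}$ whenever $(\B,S)$ is a copy and $X\geqt\B\oplus C$.
Then $R$ would be intrinsically $\Delta^0_\alpha$ on a cone.
So alternative (\ref{alt:high}) holds, and $\Sp^X(\A,R)$ contains every degree that is $(\beta+1)$-CEA over $X$, for all $X\geqt C$.

If $\alpha$ is finite, then $\beta+1=\alpha$.
If $\alpha$ is infinite, then $\beta+1=\alpha+1$, and we get the $\alpha$-CEA degrees by leaving the last column empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
The second inclusion is Fact \ref{fact:jumps}.
If $\alpha=0$, the first inclusion follows, because the spectrum is nonempty once $X\geqt\A$.
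If $\alpha\geq1$, Lemma \ref{lem:definable} rules out alternative (\ref{alt:low}), and alternative (\ref{alt:high}) gives the first inclusion.
Finally, $X^{(\alpha)}$ is itself a tower over $X$.
\end{proof}

To prove Theorem \ref{thm:dichotomy}, it is convenient to name both halves of a Turing equivalence by one index.
We say that {\em $U\teq V$ via $n$} if
\[
\Phi_n^{0\fr U}=V\quad\mbox{and}\quad\Phi_n^{1\fr V}=U.
\]
We will need the inversion theorem of Jockusch and Shore \cite{JS84} in the following uniform version.

\begin{proposition}\label{prop:inversion}
Let $G$ be adequate.
There is a computable function $h$ such that, for all $e\in\om$ and $Z\in2^\om$, there is an $A\in 2^\om$ with
\[
J^\alpha_e(G\oplus A)\teq G^{(\alpha)}\oplus Z\quad\mbox{via }h(e).
\]
\end{proposition}

Since the uniformity is essential for the Recursion Theorem, we include a proof in Section \ref{sec:inversion}.
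Section \ref{sec:game} introduces the game and proves Theorem \ref{thm:dichotomy}.
Theorems \ref{thm:antichain} and \ref{thm:join} are proved in Section \ref{sec:examples}, which does not depend on those two sections.

\section{Inversion}\label{sec:inversion}

Fix an adequate $G$.
In this section, ``effectively'' and ``uniformly'' allow the use of $G$ as an oracle.
Everything will be uniform in $e$, and we abbreviate $J_e^\gamma(G\oplus A)$ to $J^\gamma(A)$.

For $\gamma\leq\delta$, we can compute $J^\gamma(A)$ from $J^\delta(A)$ uniformly.
Conversely, if $\delta$ is the limit of a $G$-computable increasing sequence $(\delta_m)$, we can compute $J^\delta(A)$ uniformly from the sequence of sets $J^{\delta_m}(A)$.
The same holds for the jumps of $G$.

\begin{definition}
Let $\gamma\leq\alpha$.
A map $\theta\colon2^\om\to2^\om$ is a {\em $\gamma$-chart with index $n$} if, for all $Z\in 2^\om$,
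\[
J^\gamma(\theta(Z))\teq G^{(\gamma)}\oplus Z\quad\mbox{via }n.
\]
\end{definition}

\begin{obs}\label{obs:charts}
Let $\theta$ be a $\gamma$-chart.
\begin{enumerate}
\item\label{obs:bit} For $i<2$, the map $Z\mapsto\theta(i\fr Z)$ is a $\gamma$-chart, and we can find an index for it effectively.
\item\label{obs:eta} If $\delta\geq\gamma$ and $\theta\circ\eta$ is a $\delta$-chart, then $G^{(\delta)}\oplus Z$ computes $\eta(Z)$, uniformly in the indices of the two charts.
Indeed, it computes $J^\delta(\theta(\eta(Z)))$, hence $J^\gamma(\theta(\eta(Z)))$, hence $\eta(Z)$.
\end{enumerate}
\end{obs}

A map $\eta\colon2^\om\to2^\om$ is {\em Lipschitz} if, for each $k$, the first $k$ bits of $Z$ determine the first $k$ bits of $\eta(Z)$.

\begin{lemma}\label{lem:successor}
Let $\gamma<\alpha$, and let $\theta$ be a $\gamma$-chart.
There is a Lipschitz $\eta$ such that $\theta\circ\eta$ is a $(\gamma+1)$-chart, and we can find an index for it effectively from $\gamma$ and an index for $\theta$.
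\end{lemma}

\begin{proof}
Let $H=G^{(\gamma)}$, so that $G^{(\gamma+1)}$ is uniformly equivalent to $H\oplus H'$.
Using the index of $\theta$, find $d$ such that, for all $V$, the $\gamma$-th column of $J^\alpha(\theta(V))$ is $W_d^{H\oplus V}$.
Then, uniformly,
\[
J^{\gamma+1}(\theta(V))\teq H\oplus V\oplus W_d^{H\oplus V}.
\]
Say that a binary string $v$ {\em enumerates $k$} if $k$ enters $W_d^{H\oplus v}$ by a computation that queries its second oracle only below $|v|$.
This relation is c.e.\ in $H$.

Given $Z$, define strings $v_0\subset v_1\subset\cdots$, starting with the empty string.
If some extension of $v_k$ enumerates $k$, let $v_k^*$ be the first one found in a fixed $H$-computable search.
Otherwise, let $v_k^*=v_k$.
Put
\[
v_{k+1}=v_k^*\fr H'(k)\fr Z(k)\qquad\mbox{and}\qquad \eta(Z)=V=\bigcup_kv_k.
\]
The string $v_k$ has length at least $k$ and depends only on $Z\upto k$, so $\eta$ is Lipschitz.
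Also, $k\in W_d^{H\oplus V}$ if and only if some extension of $v_k$ enumerates $k$.

The oracle $H\oplus H'\oplus Z$ can run the construction, and so it computes $V$ and $W_d^{H\oplus V}$.
Conversely, suppose we have the oracle $H\oplus V\oplus W_d^{H\oplus V}$ and know $v_k$.
We ask whether $k\in W_d^{H\oplus V}$, find $v_k^*$ accordingly, and read $H'(k)$ and $Z(k)$ from the next two bits of $V$.
This gives us $v_{k+1}$, and by recursion all of $H'\oplus Z$.
Both procedures are uniform.
\end{proof}

\begin{lemma}\label{lem:charts}
Let $\gamma\leq\delta\leq\alpha$, and let $\theta$ be a $\gamma$-chart.
There is a Lipschitz $\eta$ such that $\theta\circ\eta$ is a $\delta$-chart, and we can find an index for it effectively from $\gamma$, $\delta$, and an index for $\theta$.
\end{lemma}

\begin{proof}
We use effective transfinite recursion on $\delta$, relative to $G$.
If $\delta=\gamma$, let $\eta$ be the identity.
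If $\delta>\gamma$ is a successor, apply the induction hypothesis and then Lemma \ref{lem:successor}.

Suppose that $\delta>\gamma$ is a limit.
Effectively find a sequence $\gamma=\delta_0<\delta_1<\cdots$ cofinal in $\delta$.
We define a $\delta_{|s|}$-chart $\theta_s$ for each $s\in2^{<\om}$, starting with $\theta_\emptyset=\theta$.
By Observation \ref{obs:charts}(\ref{obs:bit}) and the induction hypothesis, there are Lipschitz maps $\eta_{s\fr i}$ such that
\[
\theta_{s\fr i}(V)=\theta_s(i\fr\eta_{s\fr i}(V))
\]
defines a $\delta_{|s|+1}$-chart.
An index for $\theta_s$ is obtained effectively from $s$.

Given $Z$, consider the equations
\[
A_m=Z(m)\fr\eta_{Z\upto(m+1)}(A_{m+1})\qquad(m\in\om).
\]
Since the maps $\eta_s$ are Lipschitz, the $m$-th equation determines $A_m\upto(k+1)$ from $A_{m+1}\upto k$.
By induction on $k$, the equations have a unique solution $(A_m)_{m\in\om}$, and $A_m\upto k$ depends only on $Z\upto(m+k)$.
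Thus $\eta(Z)=A_0$ defines a Lipschitz map.
Let $A=\theta(A_0)$.
By the definition of the charts $\theta_s$, we have $A=\theta_{Z\upto m}(A_m)$ for all $m$.
Therefore
\begin{equation}\label{eq:limit}
J^{\delta_m}(A)\teq G^{(\delta_m)}\oplus A_m
\end{equation}
via an index that we can find effectively from $Z\upto m$.

By Observation \ref{obs:charts}(\ref{obs:eta}), the maps $\eta_s$ are uniformly computable in $G^{(\delta)}$.
To find the first $k$ bits of a value of $\eta_s$ from the first $k$ bits of the argument, we pad the argument with zeros.
So $G^{(\delta)}\oplus Z$ computes the sequence $(A_m)$.
By (\ref{eq:limit}), it then computes $J^\delta(A)$.

Conversely, suppose we have the oracle $J^\delta(A)$ and know $Z\upto m$.
By (\ref{eq:limit}), we can compute $G^{(\delta_m)}$ and $A_m$, and the first bit of $A_m$ is $Z(m)$.
By recursion on $m$, we obtain $G^{(\delta)}\oplus Z$.
Neither procedure depends on $Z$, so $\theta\circ\eta$ is a $\delta$-chart.
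\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inversion}]
The identity is a $0$-chart.
By Lemma \ref{lem:charts}, there is an $\alpha$-chart $\theta$ with an index that is $G$-computable from $e$.
Take $A=\theta(Z)$.
Both oracles in the equivalence contain $G$ in a fixed position, so each reduction can begin by computing that index from $e$.
Hence $h$ can be chosen computable.
\end{proof}

\section{The Game and the Dichotomy}\label{sec:game}

\subsection{The game $\GG_\alpha(\PP)$}

Fix $\PP$ and $\alpha$ as in Theorem \ref{thm:dichotomy}.
Player I begins with a number $e$, and Player II replies with a number $n$.
After that, in each round, Player I plays one bit of a real $X$, and Player II plays one bit of each of two reals $B$ and $Y$.
Player II {\em wins} if there is an $S$ such that
\[
(B,S)\in\PP\quad\mbox{and}\quad J_e^\alpha(X)\oplus B\oplus Y\teq S\oplus B\oplus Y\mbox{ via }n.
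\]

The map $X\mapsto J_e^\alpha(X)$ is Borel.
If $S$ exists, it is read off from the output of $\Phi_n$ on the left-hand side.
So the winning condition is Borel, and the game is determined.

\subsection{The case when Player II wins}

\begin{lemma}\label{lem:II}
If Player II has a winning strategy for $\GG_\alpha(\PP)$, then alternative (\ref{alt:high}) holds.
\end{lemma}

\begin{proof}
Let $C$ be an adequate oracle that computes the strategy.
Given $e$ and $X$, let $n$, $B$, and $Y$ be its answer, and let $S$ witness that Player II wins.
From $e$ and $X\oplus C$ we can compute $n$, $B$, and $Y$ by a fixed procedure.
Using $\Phi_n$, we can then compute $S$ from $J_e^\alpha(X)\oplus C$, and $J_e^\alpha(X)$ from $S\oplus X\oplus C$.
\end{proof}

\subsection{The case when Player I wins}

Here Player II will play a fixed $B$, without trying to adapt it to the tower played by Player I.
Instead, she uses $Y$ to steer Player I's strategy, until the tower has the same degree as $S$ over $Y$.

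\begin{lemma}\label{lem:I}
If Player I has a winning strategy for $\GG_\alpha(\PP)$, then alternative (\ref{alt:low}) holds.
\end{lemma}

\begin{proof}
Let $\sigma$ be the strategy, let $e$ be its first move, and let $C\geqt\sigma$ be adequate.
Suppose, toward a contradiction, that there is a pair $(B,S)\in\PP$ with $S\not\leqt(B\oplus C)^{(\beta)}$ for all $\beta<\alpha$.
By Fact \ref{fact:join}, there is a $G\geqt B\oplus C$ such that
\begin{equation}\label{eq:join}
G^{(\alpha)}\oplus S\teq G\oplus S.
\end{equation}
The reals $B$, $S$, and $G$, and the reductions between them, are now fixed.

For $n\in\om$ and $A\in2^\om$, let $X_{n,A}$ be the real that $\sigma$ plays when Player II plays $n$, $B$, and $Y=G\oplus A$.
Since $G$ computes $\sigma$ and $B$, the real $X_{n,A}$ is computable from $G\oplus A$, uniformly in $n$ and $A$.
So there is a computable function $d$ such that, for all $n$, $A$, and $T$,
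\[
W_{d(n)}^{(G\oplus A)\oplus T}=W_e^{X_{n,A}\oplus T}.
\]
By transfinite induction, the towers $J^\alpha_{d(n)}(G\oplus A)$ and $J_e^\alpha(X_{n,A})$ have the same columns.
Hence, uniformly in $n$ and $A$,
\begin{equation}\label{eq:columns}
J_e^\alpha(X_{n,A})\oplus B\oplus(G\oplus A)\teq J^\alpha_{d(n)}(G\oplus A).
\end{equation}

Now apply Proposition \ref{prop:inversion} with $Z=S$.
For each $n$, we get a real $A_n$ such that
\begin{equation}\label{eq:invert}
J^\alpha_{d(n)}(G\oplus A_n)\teq G^{(\alpha)}\oplus S\quad\mbox{via }h(d(n)).
\end{equation}
Write $Y_n=G\oplus A_n$ and $X_n=X_{n,A_n}$.
By (\ref{eq:join}) and (\ref{eq:invert}), $G\oplus S$ computes $Y_n$ uniformly in $n$.
Thus $G\oplus S\teq S\oplus B\oplus Y_n$, uniformly in $n$.
Combining this with (\ref{eq:join}), (\ref{eq:columns}), and (\ref{eq:invert}), we obtain a computable function $r$ such that, for every $n$,
\[
J_e^\alpha(X_n)\oplus B\oplus Y_n\teq S\oplus B\oplus Y_n\quad\mbox{via }r(n).
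\]

By the Recursion Theorem, there is an $n$ such that $\Phi_n$ and $\Phi_{r(n)}$ are the same functional.
If Player II plays this $n$, together with $B$ and $Y_n$, then $\sigma$ plays $X_n$ and loses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
By determinacy and Lemmas \ref{lem:II} and \ref{lem:I}, at least one alternative holds.
Suppose both do, and let $X$ compute both of the oracles $C$.
Alternative (\ref{alt:high}) gives a pair $(B,S)\in\PP$ with $B\leqt X$ and $S\oplus X\teq X^{(\alpha)}$.
Alternative (\ref{alt:low}) then gives $X^{(\alpha)}\leqt X^{(\beta)}$ for some $\beta<\alpha$, which is impossible.
\end{proof}

\section{The two counterexamples}\label{sec:examples}

Both examples rely on a familiar device from the study of d.c.e.\ degrees, which is also used in \cite{HT18}: if $\Psi^D=E$, then returning $D$ to an earlier configuration forces the approximation to $E$ to return as well.

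Both constructions are finite-injury arguments relative to an oracle $X$, which we omit from the notation for functionals.
The requirements are listed in order type $\om$, and each has a module with a bounded number of actions.
At each stage, the strongest module that can act does so, and all weaker modules are restarted.
Choosing witnesses counts as an action, and witnesses are always larger than all numbers mentioned so far, including uses.
Each module is restarted finitely often, and we only need to examine its last run.

\subsection{The embedding of the subsets of $\om$}

A permutation $\pi$ of $\{1,\dots,n\}$ is a {\em pattern} of a permutation $\rho$ of $\{1,\dots,m\}$ if, for some strictly increasing $g$, the sequence $g(\pi(1)),\dots,g(\pi(n))$ is a subsequence of $\rho(1),\dots,\rho(m)$.
There is a computable sequence $(\pi_i)_{i\in\om}$ of permutations, none of which is a pattern of another \cite{SB00}.
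We may assume that they all have length at least 4.

To a permutation $\pi$ of $\{1,\dots,n\}$ we assign the following word in the letters $a,b,y_1,\dots,y_n$:
\[
w_\pi=a\,y_1\,a\,y_2\,a\cdots a\,y_n\,a\ \ b\,y_{\pi(1)}\,b\,y_{\pi(2)}\,b\cdots b\,y_{\pi(n)}\,b.
\]
Its positions are numbered from $0$, and its {\em left half} ends with the last $a$.
A {\em morphism} from a word $w$ to a word $w'$ is a nondecreasing map $f$ from the positions of $w$ to those of $w'$ such that
\[
w(p)=w(q)\ \Longrightarrow\ w'(f(p))=w'(f(q)).
\]
It induces a map $\bar f$ on letters.

\begin{lemma}\label{lem:words}
Suppose that $\pi$ has length $n\geq4$ and is not a pattern of $\rho$.
Then every morphism $f$ from $w_\pi$ to $w_\rho$ satisfies $\bar f(a)=\bar f(b)$.
\end{lemma}

\begin{proof}
Assume that $\bar f(a)\neq\bar f(b)$.
Suppose first that $\bar f(a)=y_j$.
This letter occurs only twice in $w_\rho$, so $f$ takes at most two values on the $n+1$ occurrences of $a$.
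Hence, for at least $n-1$ values of $i$, the two $a$'s next to $y_i$ have the same image, and so $\bar f(y_i)=y_j$.
The occurrences of these letters $y_i$ in the right half are separated by $b$'s.
As $\bar f(b)\neq y_j$, they have distinct images.
So $y_j$ occurs at least three times in $w_\rho$, a contradiction.
Symmetrically, $\bar f(b)$ is not one of the letters $y_j$.

Since $f$ is nondecreasing, we conclude that $\bar f(a)=a$ and $\bar f(b)=b$.
Thus $f$ maps each half of $w_\pi$ into the corresponding half of $w_\rho$.
The letter $\bar f(y_i)$ then occurs in both halves, so it has the form $y_{g(i)}$.
Within each half, the $y$'s are separated by $a$'s or by $b$'s, so their images are distinct and in the same order.
Therefore $g$ witnesses that $\pi$ is a pattern of $\rho$.
\end{proof}

Write $w_i$ for $w_{\pi_i}$.
The structure $\A_I$ has an equivalence relation, unary predicates $P_i$ for $i\in\om$, and a unary predicate $L_z$ for each letter $z$.
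For each $i\in I$ and each $p<|w_i|$, it has infinitely many equivalence classes of {\em type} $(i,p)$, and it has no other classes.
All the elements of such a class satisfy $P_i$.
The class has one element marked by $L_z$ for each letter $z$ of $w_i$, and $p$ further unmarked elements.
From a class of type $(i,p)$, the relation $R_I$ picks the element marked by the letter $w_i(p)$.
Both $R_I$ and its complement are $\Sin_2$-definable.

An {\em $(I,X)$-display} is a function on $I\times\om$ of the form
\[
D(i,k)=w_i\big(\lim_sc_s(i,k)\big),
\]
where the {\em counters} $c_s(i,k)<|w_i|$ are $X$-computable and nondecreasing in $s$.
We write $D_s(i,k)$ for $w_i(c_s(i,k))$.

\begin{lemma}\label{lem:displays}
For $X\geqt I$, $\Sp^X(\A_I,R_I)$ is the set of degrees of $D\oplus X$, where $D$ ranges over the $(I,X)$-displays.
\end{lemma}

\begin{proof}
Given a copy $(\B,S)$ with $\B\leqt X$, list its $P_i$-classes in the order of their $L_a$-elements.
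Let $c_s(i,k)$ be the number of unmarked elements below $s$ in the $k$-th of them.
The resulting display $D$ satisfies $D\oplus X\teq S\oplus X$.

Conversely, given the counters of a display, build a $P_i$-class for each pair $(i,k)$, and add unmarked elements to it as its counter grows.
Also add infinitely many classes of each type that never change.
This gives an $X$-computable copy, and again $D\oplus X\teq S\oplus X$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $i\notin I'$ and $X\geqt I'$.
There is an $(\{i\},X)$-display $D$ such that $D\oplus X\not\teq E\oplus X$ for every $(I',X)$-display $E$.
\end{lemma}

\begin{proof}
Write $w=w_i$, and write $D(k)$ for $D(i,k)$.
All the counters of $D$ start at $0$.
We can list the $(I',X)$-displays, together with counters for them, effectively in $X$: the $e$-th one counts the numbers $t$ with $\la j,l,t\ra\in W^X_{e,s}$, stopping at $|w_j|-1$.
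For each display $E$ in the list and each pair of functionals $\Phi,\Psi$, we have the requirement
\[
\Phi^E\neq D\quad\mbox{or}\quad\Psi^D\neq E.
\]

Its module chooses a witness $k$, so that $D(k)$ is currently $a$.
It waits for a stage $s_0$ and a finite set $F\subseteq I'\times\om$ such that $\Phi^{E_{s_0}}(k)=a$, with all queries to $E_{s_0}$ in $F$, and $\Psi^{D_{s_0}}\upto F=E_{s_0}\upto F$.
Then, for $p=1,\dots,|w|-1$ in turn, it raises the $k$-th counter to $p$ and waits for a stage $s_p$ with
\[
\Psi^{D_{s_p}}\upto F=E_{s_p}\upto F.
\]
The weaker modules are restarted at each stage $s_p$.

The approximations to $D$ and $E$ converge pointwise.
So, if the module waits forever, the requirement is met.
Suppose that it reaches the last stage $s_t$, where $t=|w|-1$.
If $p<q$ and $w(p)=w(q)$, then $D_{s_q}$ agrees with $D_{s_p}$ on the use of the computations seen at stage $s_p$.
Hence $E_{s_q}\upto F=E_{s_p}\upto F$.
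Thus, for each $(j,l)\in F$, the map that sends $p$ to the value of the counter of $E(j,l)$ at stage $s_p$ is a morphism from $w_i$ to $w_j$.

Since $w(0)=a$, $w(t)=b$, and $j\neq i$, Lemma \ref{lem:words} gives $E_{s_t}\upto F=E_{s_0}\upto F$.
The computations of $\Psi$ seen at stage $s_t$ are permanent.
So, if $\Psi^D=E$, then $E\upto F=E_{s_0}\upto F$, and $\Phi^E(k)=a\neq b=D(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:antichain}]
Let $X\geqt I\oplus I'$.
A display can be extended to a larger index set by counters that stay at $0$.
So, if $I\subseteq I'$, the inclusion of the spectra follows from Lemma \ref{lem:displays}.
If $i\in I\setminus I'$, then Lemmas \ref{lem:displays} and \ref{lem:diagonal} show that the inclusion fails for every such $X$.
They also show that each spectrum contains a degree other than $\deg(X)$, so the rank is exactly 1.
\end{proof}

\subsection{The failure of closure under joins}

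In the structures $\A_I$, different counters move independently.
We now build a structure in which moving one counter freezes all those above it.

Consider five {\em states} $0,1,2,t_0,t_1$, partially ordered by $0<1<2<t_0$ and $2<t_1$.
We call $t_0$ and $t_1$ {\em terminal}.
The states $1$ and $t_1$ have {\em output} $1$, and the others have output $0$.
A {\em scheme} is a linear ordering with a state $c(x)$ for each point $x$ and a state $\ell(x,y)$, called a {\em label}, for each pair $x<y$, such that
\begin{equation}\label{eq:scheme}
\mbox{if $x<y$ and $c(y)$ is not terminal, then }\ell(x,y)=c(x).
\end{equation}
The finite schemes form a Fra\"\i ss\'e class.
To amalgamate two of them, amalgamate the orderings without identifying further points, and put $\ell(x,y)=c(x)$ on the new pairs.
Let $M$ be the Fra\"\i ss\'e limit.

The structure $\A$ has a predicate for the points of $M$, and relations for the ordering and the labels.
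The states are recorded only existentially.
For each point $x$ and each state $q\leq c(x)$, there is one extra element, attached to $x$ by a binary relation and marked by a predicate $P_q$.
Let $R$ be the set of points whose state has output $1$.
Both $R$ and its complement are $\Sin_2$-definable.

Thus an $X$-computable copy of $\A$ amounts to a copy of $M$ in which the ordering and the labels are $X$-computable, and the states have $X$-computable nondecreasing approximations.
The approximate states give an approximation $S_s$ to the relation $S$ of the copy.

\begin{proof}[Proof of Theorem \ref{thm:join}]
We build two $X$-computable copies $(\B^0,S^0)$ and $(\B^1,S^1)$, and let $D=S^0\oplus S^1$.
At each stage, each copy is a finite scheme.
To {\em move} a point $x$, we raise its state, and we raise every non-terminal point above $x$ to the terminal state with the same output.
This preserves (\ref{eq:scheme}), and it changes no output other than that of $x$.

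For each index of an $X$-computable structure $\B$ and each pair $\Phi,\Psi$, we have the requirement
\[
\mbox{if $(\B,S)\cong(\A,R)$, then }\Phi^S\neq D\mbox{ or }\Psi^D\neq S.
\]
Its module adds a new greatest point $x^0$ to $\B^0$ and a new greatest point $x^1$ to $\B^1$, both in state $0$.
Call a stage $s$ {\em good} for a finite set $F$ of elements of $\B$ if we see the following by stage $s$:
\begin{itemize}
\item $\Phi^{S_s}$ gives the current values of $D$ at $x^0$ and $x^1$.
\item $\Psi^{D_s}\upto F=S_s\upto F$, with queries only to elements already built.
\item The points in $F$, with their approximate states, form a scheme.
\end{itemize}
The module waits for a stage $s_0$ that is good for some $F$ containing all the queries made to $S_{s_0}$ by the two computations of $\Phi$.
It then makes five moves, and after the $p$-th one it waits for a stage $s_p$ that is good for $F$.
The moves are
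\[
x^0\mbox{ to }1,\qquad x^0\mbox{ to }2,\qquad x^1\mbox{ to }1,\qquad x^1\mbox{ to }2,\qquad x^0\mbox{ to }t_1.
\]
The weaker modules are restarted at each stage $s_p$.
Their witnesses lie above $x^0$ and $x^1$, so their moves do not affect these two points.

Suppose that the requirement fails.
Then $\B$ is a copy of $\A$, and each wait comes to an end.
The outputs of $(x^0,x^1)$ at the stages $s_0,\dots,s_5$ are
\[
00,\quad 10,\quad 00,\quad 01,\quad 00,\quad 10.
\]
Let $v_p=S_{s_p}\upto F$.
The computations of $\Psi$ give $v_0=v_2=v_4$ and $v_1=v_5$.
The computations of $\Phi$ give $v_1\neq v_0$ and $v_3\neq v_0$.
Choose points $x,y\in F$ with $v_1(x)\neq v_0(x)$ and $v_3(y)\neq v_0(y)$.
Call the passage from $s_{p-1}$ to $s_p$ {\em step $p$}.
The approximate state of $x$ changes at steps 1, 2, and 5, and that of $y$ changes at steps 3 and 4.
A state can be raised at most three times, so $x\neq y$.

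If the state of a point of $F$ changes at step $p$, then every greater point of $F$ is terminal at stage $s_p$.
Otherwise (\ref{eq:scheme}) would give two different values for the same label.
So, if $x<y$, then $y$ is terminal at stage $s_1$ and cannot change at step 3.
If $y<x$, then $x$ is terminal at stage $s_3$ and cannot change at step 5.
This contradiction shows that the requirement is met.

It remains to make each of our two schemes isomorphic to $M$.
For each finite set $K$ of points and each description of a one-point extension of a scheme on $K$, we do the following at infinitely many stages.
If the description agrees with the current scheme on $K$, we add a new point $z$ that realizes it.
We place $z$ immediately above the greatest point of $K$ that should lie below it, or at the bottom if there is none.
The labels not prescribed by the description are given by $\ell(u,v)=c(u)$.

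The state of $z$ can change later only through the move of a witness that lies at or below some point of $K$.
There are finitely many such witnesses, because witnesses are always added at the top, and each of them moves finitely often.
So every description that agrees with the final scheme on $K$ is eventually realized permanently.
Both limit schemes therefore have the extension property, and are isomorphic to $M$.

Thus $\deg(S^0\oplus X)$ and $\deg(S^1\oplus X)$ belong to $\Sp^X(\A,R)$, while their join does not.
In particular, the rank of $R$ is not 0, and so it is 1.
\end{proof}

\end{document}
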